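\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\usepackage[a4paper, total={6.25in, 9.49in}]{geometry}

\def\Z{\mathbb Z}
\newcommand{\ol}{\overline}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{Prefix-bounded matrices and minimal boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Prefix-bounded matrices (PBMs) generalize alternating sign matrices.
  Borsik, Frank, Madarasi, and Tak\'acs~\cite{BFMT} showed that four families of inequalities decide whether there is a PBM with given bounds on its entries and on its total sum.
  One of their two proofs rests on generalized polymatroids, the other on Hoffman's circulation theorem.

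  We give a short proof of the full theorem that invokes no earlier result.
  The inequalities say that each member of a certain family of linear forms is non-negative somewhere in a box of integer points.
  A minimal box with this property is a single point, and this point is the required matrix.
\end{abstract}

\section{Introduction}

An {\bf alternating sign matrix} (ASM) is a square matrix of integers in which every row and column sums to $1$, and every initial segment, or {\bf prefix}, of a row or column sums to $0$ or $1$.
These matrices go back to Mills, Robbins, and Rumsey~\cite{MRR}, whose conjectured formula for their number was proved by Zeilberger~\cite{Zeilberger}.
Their convex hull was determined by Behrend and Knight~\cite{BK} and by Striker~\cite{Striker}.

A more recent line of research asks when an ASM exists under restrictions on its entries.
Brualdi and Dahl~\cite{BD24} studied which $(0,\pm1)$-matrices become ASMs when some of their entries are set to zero.
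Ernst et al.~\cite{ELOSZ} gave a Frobenius--K\H onig type criterion for completing a $(0,1)$- or $(0,-1)$-matrix to an ASM.
Borsik, Frank, Madarasi, and Tak\'acs~\cite{BFMT} allowed arbitrary lower and upper bounds on all prefix sums, on all entries, and on the total sum.
Their main result, Theorem~5.6 in~\cite{BFMT} and Theorem~\ref{thm:main} below, tells exactly when an integer matrix meets all these bounds.
In particular, it answers the question of Brualdi and Dahl.

The only proofs of this theorem known to us are the two in~\cite{BFMT}.
The first uses the theory of generalized polymatroids, including the discrete separation theorem and the formula for the intersection with a box.
The second builds a network, identifies the matrices with its circulations, applies Hoffman's theorem~\cite{Hoffman}, and evaluates four types of cuts.
In both, the matrix is ultimately supplied by a quoted existence theorem.

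\medskip

The proof given here needs no such theorem.
Instead of one matrix meeting all the bounds, we consider three unrelated matrices: one for the row bounds, one for the column bounds, and one for the entry bounds.
In suitable coordinates, these triples form a box.
The four families of inequalities become the single statement that each of certain linear forms is non-negative at \emph{some} point of the box.
We then shrink the box for as long as this remains true, and arrive at one point, where the three matrices coincide.
No network, submodular inequality, or polyhedral result is used, and infinite bounds cost only one sentence.

Several ingredients have precedents.
Passing to a minimal object and then taking the union and the intersection of two obstructions is the method of Rado's proof~\cite{Rado} of Hall's theorem.
It also underlies the well-known proof of Hoffman's theorem by tightening bounds and using submodularity, see the book of Frank~\cite{Frank}; Lemma~\ref{lem:point} is a variant of that argument.
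In place of submodularity, we use that the forms belonging to nested sets have a common maximizer, a phenomenon familiar from Edmonds' greedy algorithm~\cite{Edmonds}.
Recording the total sum on an extra element is taken from the proof of Theorem~4.3 in~\cite{BFMT}, and formula~\eqref{eq:sup}, which we prove directly, corresponds to Lemma~3.3 there.
Our contribution is the formulation in terms of triples, which lets Rado's method act directly on the inequalities of the theorem.

\medskip

Section~\ref{sec:PBM} states the theorem, and Section~\ref{sec:proof} contains the entire proof.
Section~\ref{sec:round} shows how the theorem also yields the decomposition of $k$-regular ASMs obtained in~\cite{BFMT}.

\subsection{Preliminaries}

We follow the notation of~\cite{BFMT}.
Let $[n] \coloneqq \{1,\dots,n\}$, and regard an $m\times n$ matrix as a function on $S \coloneqq [m]\times[n]$.
Set difference is written $X-Y$, and $\ol X \coloneqq S-X$ for $X\subseteq S$.
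The sum of the values of a function $x$ over a set $X$ is denoted by $\widetilde x(X)$.
By a {\bf box} we mean a product of finitely many non-empty, possibly unbounded, intervals of \emph{integers}.

\section{Prefix-bounded matrices}\label{sec:PBM}

The {\bf horizontal} and {\bf vertical prefixes} ending at $(i,j)$ are $P^1_{i,j} \coloneqq \{i\}\times[j]$ and $P^2_{i,j} \coloneqq [i]\times\{j\}$.
Fix functions $\Phi^1\leq\Gamma^1$, $\Phi^2\leq\Gamma^2$, and $f\leq g$ on $S$, and numbers $\alpha\leq\beta$.
All lower bounds take values in $\Z\cup\{-\infty\}$, and all upper bounds in $\Z\cup\{+\infty\}$.
An integer matrix $x$ is a {\bf prefix-bounded matrix} (PBM) if
\[
  \Phi^1(i,j)\leq \widetilde x(P^1_{i,j})\leq\Gamma^1(i,j)
  \quad\hbox{and}\quad
  \Phi^2(i,j)\leq \widetilde x(P^2_{i,j})\leq\Gamma^2(i,j)
\]
for every $(i,j)\in S$.
The prefixes $P^1_{i,0}$ and $P^2_{0,j}$ are empty, and their lower and upper bounds are taken to be $0$.

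A {\bf segment} is a non-empty set of consecutive positions in a row or in a column.
For $X\subseteq S$, let
\begin{align*}
  p^*_1(X) &\coloneqq \sum\ [\Phi^1(i,k)-\Gamma^1(i,h-1)], &
  b^*_1(X) &\coloneqq \sum\ [\Gamma^1(i,k)-\Phi^1(i,h-1)],\\
  p^*_2(X) &\coloneqq \sum\ [\Phi^2(k,j)-\Gamma^2(h-1,j)], &
  b^*_2(X) &\coloneqq \sum\ [\Gamma^2(k,j)-\Phi^2(h-1,j)].
\end{align*}
The sums in the first line run over the maximal horizontal segments $\{(i,h),\dots,(i,k)\}$ in $X$, and those in the second line over the maximal vertical segments $\{(h,j),\dots,(k,j)\}$ in $X$.

\begin{theorem}[Borsik, Frank, Madarasi, and Tak\'acs~\cite{BFMT}]\label{thm:main}
  A prefix-bounded matrix $x$ with $f\leq x\leq g$ and $\alpha\leq\widetilde x(S)\leq\beta$ exists if and only if all $X_1,X_2\subseteq S$ satisfy
  \begin{gather}
    p^*_1(X_1) + \widetilde f (X_2-X_1) \leq b^*_2(X_2) + \widetilde g(X_1-X_2),\label{eq:a}\\
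    p^*_2(X_2) + \widetilde f (X_1-X_2) \leq b^*_1(X_1) + \widetilde g(X_2-X_1),\label{eq:b}\\
    b^*_1(X_1) + b^*_2(X_2) + \widetilde g(\ol{X_1} \cap \ol{X_2}) - \widetilde f(X_1\cap X_2) \geq \alpha,\label{eq:c}\\
    p^*_1(X_1) + p^*_2(X_2) + \widetilde f(\ol{X_1} \cap \ol{X_2}) - \widetilde g(X_1\cap X_2) \leq \beta.\label{eq:d}
  \end{gather}
\end{theorem}

\section{A proof via minimal boxes}\label{sec:proof}

\subsection{The box of triples}

Let $S_0 \coloneqq S\cup\{s_0\}$ with a new element $s_0$, and put $f(s_0) \coloneqq -\beta$ and $g(s_0) \coloneqq -\alpha$.
A {\bf triple} $(x_1,x,x_2)$ consists of integer-valued functions on $S_0$ such that
\begin{itemize}
  \item $x_1$ meets the bounds on the horizontal prefixes, and $\widetilde x_1(S_0)=0$;
  \item $x_2$ meets the bounds on the vertical prefixes, and $\widetilde x_2(S_0)=0$;
  \item $f\leq x\leq g$ on $S_0$.
\end{itemize}
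The matrices sought in Theorem~\ref{thm:main} are exactly the restrictions to $S$ of the functions $x$ for which $(x,x,x)$ is a triple.

The {\bf coordinates} of a triple are the $mn$ horizontal prefix sums of $x_1$, the $mn$ vertical prefix sums of $x_2$, and the $mn+1$ values of $x$.
Entries are differences of consecutive prefix sums, so every choice of integer coordinates within their bounds comes from exactly one triple.
Thus the triples form a box $\Omega$.
For $Y,Z\subseteq S_0$, consider the following linear form in the coordinates:
\begin{equation}\label{eq:L}
  L_{Y,Z} \coloneqq \sum_{s\in Y}\bigl(x_1(s)-x(s)\bigr)+\sum_{s\in Z}\bigl(x(s)-x_2(s)\bigr).
\end{equation}
Call a box $B\subseteq\Omega$ {\bf good} if each form $L_{Y,Z}$ is non-negative at some point of $B$.
The point may depend on $Y$ and $Z$.

\begin{claim}\label{cl:good}
  The box $\Omega$ is good if and only if \eqref{eq:a}--\eqref{eq:d} hold for all $X_1,X_2\subseteq S$.
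\end{claim}
\begin{proof}
  For $X\subseteq S$, the value $\widetilde x_1(X)$ is the sum of $\widetilde x_1(P^1_{i,k})-\widetilde x_1(P^1_{i,h-1})$ over the maximal horizontal segments in $X$.
  Two such segments of a row are never adjacent, so no coordinate occurs twice, and the terms can be optimized separately.
  The same holds for columns.
  Hence, for $r=1,2$,
  \begin{equation}\label{eq:sup}
    \sup_\Omega \widetilde x_r(X)=b^*_r(X)
    \quad\hbox{and}\quad
    \inf_\Omega \widetilde x_r(X)=p^*_r(X).
  \end{equation}
  The four terms of $L_{Y,Z}=\widetilde x_1(Y)-\widetilde x_2(Z)+\widetilde x(Z-Y)-\widetilde x(Y-Z)$ involve disjoint sets of coordinates, so their suprema add.
  Using $\widetilde x_r(S_0-X)=-\widetilde x_r(X)$, we read off
  \[
    \renewcommand{\arraystretch}{1.35}
    \begin{array}{c|c|l}
      Y & Z & \sup_\Omega L_{Y,Z}\\ \hline
      S_0-X_1 & S_0-X_2 & -p^*_1(X_1)+b^*_2(X_2)+\widetilde g(X_1-X_2)-\widetilde f(X_2-X_1)\\
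      X_1 & X_2 & \phantom{-}b^*_1(X_1)-p^*_2(X_2)+\widetilde g(X_2-X_1)-\widetilde f(X_1-X_2)\\
      X_1 & S_0-X_2 & \phantom{-}b^*_1(X_1)+b^*_2(X_2)+\widetilde g(\ol{X_1}\cap\ol{X_2})-\widetilde f(X_1\cap X_2)-\alpha\\
      S_0-X_1 & X_2 & -p^*_1(X_1)-p^*_2(X_2)+\widetilde g(X_1\cap X_2)-\widetilde f(\ol{X_1}\cap\ol{X_2})+\beta
    \end{array}
  \]
  As $X_1$ and $X_2$ range over the subsets of $S$, the table lists every pair $(Y,Z)$.
  Inequalities \eqref{eq:a}--\eqref{eq:d} state, in this order, that these suprema are non-negative.
  Since the forms are integer-valued, this means that $\Omega$ is good.
\end{proof}

\begin{claim}\label{cl:signs}
  Every coefficient of $L_{Y,Z}$ is $0$ or $\pm1$.
  If $Y\subseteq Y'$ and $Z\subseteq Z'$, then no coordinate has coefficient $+1$ in one of $L_{Y,Z}$ and $L_{Y',Z'}$ and $-1$ in the other.
\end{claim}
\begin{proof}
  Each coordinate occurs in exactly two of the differences $x_1(s)-x(s)$ and $x(s)-x_2(s)$, $s\in S_0$, once with coefficient $+1$ and once with $-1$.
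  This is clear for the values of $x$.
  The horizontal prefix sum ending at $s$ occurs with $+1$ in $x_1(s)$ and with $-1$ in $x_1(s')$, where $s'$ is the next position of the row, or $s'=s_0$ if there is none.
  Columns are analogous.

  Therefore, a coordinate has non-zero coefficient in~\eqref{eq:L} only if the sum includes exactly one of its two differences, and the coefficient is then $\pm1$.
  Enlarging $Y$ and $Z$ either keeps this coefficient or cancels it.
\end{proof}

\subsection{Shrinking the box}

\begin{lemma}\label{lem:point}
  If $\Omega$ is good, then it has a point at which all the forms $L_{Y,Z}$ are non-negative.
\end{lemma}
\begin{proof}
  Finitely many points witness that $\Omega$ is good, so $\Omega$ contains a finite good box.
  Let $B$ be one with the fewest points.
  We show that $B$ is a single point.

  Suppose that some coordinate $\xi$ ranges from $l$ to $u$ in $B$, where $l<u$.
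  The points of $B$ with $\xi<u$ form a box that is not good, so some form $L_{Y,Z}$ is at most $-1$ on all of them.
  Its coefficient of $\xi$ is at most $1$, hence $L_{Y,Z}\leq0$ on the whole of $B$.
  Symmetrically, some form $L_{Y',Z'}$ is at most $-1$ on the points of $B$ with $\xi>l$, and at most $0$ on the whole of $B$.
  Every point has $\xi<u$ or $\xi>l$, so by~\eqref{eq:L},
  \begin{equation}\label{eq:neg}
    L_{Y\cap Y',\,Z\cap Z'}+L_{Y\cup Y',\,Z\cup Z'}=L_{Y,Z}+L_{Y',Z'}<0\quad\hbox{throughout } B.
  \end{equation}
  Now give a coordinate its largest value in $B$ if it has coefficient $+1$ in either form on the left, and its smallest value otherwise.
  By Claim~\ref{cl:signs}, this point maximizes both forms over $B$.
  Both maxima are non-negative because $B$ is good, contradicting~\eqref{eq:neg}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  By Claim~\ref{cl:good}, it suffices to show that a triple $(x,x,x)$ exists if and only if $\Omega$ is good.
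  Every form vanishes at such a triple, which proves necessity.

  For sufficiency, take the triple $(x_1,x,x_2)$ given by Lemma~\ref{lem:point}.
  The forms $L_{\{s\},\emptyset}$ and $L_{\emptyset,\{s\}}$ show that $x_1(s)\geq x(s)\geq x_2(s)$ for every $s\in S_0$.
  Since $\widetilde x_1(S_0)=0=\widetilde x_2(S_0)$, we conclude that $x_1=x=x_2$.
\end{proof}

\begin{remark}
  The differences and the coordinates in Claim~\ref{cl:signs} correspond to the vertices and the arcs of the network in Section~7 of~\cite{BFMT}, and Lemma~\ref{lem:point} does the work left there to Hoffman's theorem.
  No self-contained proof can skip this work, as the integer form of Hoffman's theorem is a special case of Theorem~\ref{thm:main}.
  Indeed, for a digraph on $[n]$ without loops or parallel arcs, give the off-diagonal entry $(i,j)$ the bounds of the arc $ij$, or fix it to $0$ if there is no such arc.
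  Require all row and column sums to be $0$, and make every other bound infinite.
  The off-diagonal parts of the solutions are the feasible integer circulations.
  The inequalities are vacuous except for \eqref{eq:a} and~\eqref{eq:b} with $X_1=I\times[n]$ and $X_2=[n]\times I$ for some $I\subseteq[n]$, and these are Hoffman's cut conditions.
  $\bullet$
\end{remark}

\section{Rounding and decomposition}\label{sec:round}

We close with two known results that follow quickly from Theorem~\ref{thm:main}.
The first is a rounding property; for entries and prefix sums, see Doerr et al.~\cite{DFKO}.

\begin{corollary}\label{cor:round}
  For every real matrix $M$, there is an integer matrix $M'$ in which each entry, each prefix sum, and the total sum is the floor or the ceiling of the corresponding value for $M$.
\end{corollary}
\begin{proof}
  Take these floors and ceilings as the bounds, and put $M(s_0)\coloneqq-\widetilde M(S)$.
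  The expressions in the table of Claim~\ref{cl:good} are upper bounds for $L_{Y,Z}$ also when the coordinates take real values within their bounds.
  Every form vanishes at $(M,M,M)$, so \eqref{eq:a}--\eqref{eq:d} hold and Theorem~\ref{thm:main} applies.
\end{proof}

A {\bf $\boldsymbol k$-regular ASM} is a square $(0,\pm1)$-matrix whose rows and columns sum to $k$ and whose prefix sums lie between $0$ and $k$.
The next statement was conjectured by Brualdi and Dahl, and was proved as Corollary~5.5 in~\cite{BFMT} through the integer Carath\'eodory property.
We split off one summand at a time, in the manner of Baum and Trotter~\cite{BT}.

\begin{corollary}
  For $k\geq1$, every $k$-regular ASM $A$ is the sum of $k$ ASMs with pairwise disjoint supports.
\end{corollary}
\begin{proof}
  The case $k=1$ is trivial.
  For $k\geq2$, round $A/k$ to $A'$ by Corollary~\ref{cor:round}.
  Then $A'$ is an ASM, and each of its non-zero entries equals the corresponding entry of $A$.
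  Hence $A-A'$ is a $(0,\pm1)$-matrix whose support is disjoint from that of $A'$.
  A prefix with sum $0$ in $A$ has sum $0$ in $A'$, and one with sum $k$ in $A$ has sum $1$ in $A'$.
  So $A-A'$ is $(k-1)$-regular, and we are done by induction.
\end{proof}

\begin{remark}
  Let $M$ be a vertex of the polytope defined by finite integer bounds on the prefix sums and the entries.
  Its rounding $M'$ meets with equality every constraint that is tight at $M$, so $M=M'$ is integral.
  By the theorem of Hoffman and Kruskal~\cite{HK}, an integer matrix $N$ is totally unimodular if $\{x: a\leq Nx\leq b,\ c\leq x\leq d\}$ has only integral vertices for all integral $a,b,c,d$.
  Thus the matrix of the prefix constraints is totally unimodular, which is the fact from which box total dual integrality is derived in~\cite{BFMT}.
  $\bullet$
\end{remark}

\end{document}
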